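\documentclass[reqno]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\Rset}{\mathbb{R}}
\newcommand{\Nset}{\mathbb{N}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\fK}{\mathcal{K}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\la}{\lambda}
\newcommand{\pt}{\tilde{p}}
\newcommand{\Pt}{\tilde{P}}
\newcommand{\Gt}{\tilde{G}}

\begin{document}

\title[The multinomial Gaudin model]{A short diagonalization of the multinomial Gaudin model}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Iliev proved that the Gaudin operators attached to the multinomial distribution have an eigenbasis of Aomoto-Gelfand hypergeometric polynomials, and that these polynomials also diagonalize a second Gaudin model in their degree indices. We give a short, self-contained proof of this theorem. A divided-difference identity shows that every Gaudin operator acts on the generating function of the polynomials as a weighted Euler operator. Both sets of spectral equations are instances of this one calculation.
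\end{abstract}

\maketitle

\section{Introduction}\label{se1}

Commuting operators from quantum integrable systems provide a way to single out bases of orthogonal polynomials in several variables. For the multinomial distribution, Iliev and Xu \cite{IX} found difference operators $L_{i,k}=L_{k,i}$, indexed by $i\neq k\in\{0,\dots,d\}$, which represent the Kohno-Drinfeld Lie algebra. Following Gaudin \cite{Gau}, one attaches to distinct numbers $\al_0,\dots,\al_d$ the commuting operators
\begin{equation}\label{1.1}
G_i(\al)=\sum_{k\neq i}\frac{L_{i,k}}{\al_i-\al_k},\qquad i=0,\dots,d.
\end{equation}
Iliev \cite[Theorem 4.1]{I2} showed that they are diagonalized by the multivariate Krawtchouk polynomials built from the matrix $\bigl(1/(1+\al_i\be_j)\bigr)$, where $\be_0=\al_0=0$ and $\be_1,\dots,\be_d$ are the roots of an explicit polynomial. He also showed that, as functions of their degree indices, the same polynomials diagonalize a Gaudin model with parameters $\be_j$. The model is therefore bispectral in the sense of \cite{DG}.

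We know of two earlier routes to these eigenfunctions.
\begin{enumerate}[(i)]
\item The proof in \cite{I2} starts from the bispectral equations for general Krawtchouk polynomials, obtained in \cite{I1} from representations of $\mathfrak{sl}_{d+1}$. Using the linear independence of the $L_{i,k}$, it converts the eigenvalue problem into an overdetermined nonlinear system, which is then solved by an ansatz.
\item The recent paper \cite[Section 6]{I3} reconstructs the polynomials within the algebraic Bethe ansatz, relates them to a limit of multivariate Hahn polynomials, and derives their hypergeometric form. For the equations in the degree indices it refers to \cite{I2}.
\end{enumerate}

Here we prove the whole theorem, including the dual equations and the completeness of the eigenfunctions, by applying the Gaudin operators directly to the generating function. The argument needs no Lie algebra, commutation relation, limit or induction, and it assumes no property of the Krawtchouk polynomials beyond their definition. Its core consists of the two formulas \eqref{3.4} and \eqref{3.5}.

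Several ingredients are known. The generating function is due to Griffiths \cite{Gr1}, and its hypergeometric expansion to Mizukawa and Tanaka \cite{MT}. The idea that eigenvectors for one particle yield Krawtchouk eigenfunctions for $N$ independent particles belongs to the theory of composition Markov chains, see \cite{DiGr,Gr2,ZL}. Closest to our argument is the work of Sasaki \cite{Sa}, who used the generating function to diagonalize one birth and death operator. In our notation, his operator is $G_0(\al)$ for $\al=(0,p_1,\dots,p_d)$. The choice of the matrix, the location of the roots, the partial fraction proof that the columns are orthogonal, and the use of duality come from \cite{I2}. Our contribution is the direct evaluation of the entire Gaudin family, which replaces the machinery in (i) and (ii).

Section~\ref{se2} contains the definitions and a proof of the generating function. In Section~\ref{se3} we compute the action of the Gaudin operators on it, and in Section~\ref{se4} we state the theorem and deduce it from this computation.

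\section{Krawtchouk polynomials and their generating function}\label{se2}

\subsection{Difference operators for the multinomial distribution}
Fix positive integers $d$ and $N$, and let $p=(p_0,\dots,p_d)$ have positive entries with sum $1$. The variables $x$ and the degree indices $n$ range over
$$V_N^d=\{x\in\Nset_0^d:|x|=x_1+\cdots+x_d\leq N\},$$
and we always put $x_0=N-|x|$ and $n_0=N-|n|$. For $z=(z_0,\dots,z_d)$ we abbreviate
$$z^n=z_0^{n_0}\cdots z_d^{n_d},\qquad \binom{N}{n}=\frac{N!}{n_0!\cdots n_d!}.$$
Thus the multinomial weight is $W_{p,N}(x)=\binom{N}{x}p^x$.

For $i\geq1$ let $E_{x_i}$ be the shift $x_i\mapsto x_i+1$, and let $E_{x_0}=\Id$. The operators of \cite{IX} are
\begin{equation}\label{2.1}
L_{i,k}=p_ix_k(E_{x_i}E_{x_k}^{-1}-\Id)+p_kx_i(E_{x_k}E_{x_i}^{-1}-\Id).
\end{equation}
The shift $E_{x_k}E_{x_i}^{-1}$ lowers $x_i$ by one and raises $x_k$ by one, also when $i$ or $k$ is $0$. It leads out of $V_N^d$ only when its coefficient $p_kx_i$ vanishes, so $L_{i,k}$ acts on functions on $V_N^d$.

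\subsection{The hypergeometric series}
Let $U=(u_{i,j})_{0\leq i,j\leq d}$ be a real matrix such that
\begin{equation}\label{2.2}
u_{i,0}=u_{0,j}=1\qquad\text{for all }i,j.
\end{equation}
With $(b)_r=b(b+1)\cdots(b+r-1)$, the associated Krawtchouk polynomials are the Aomoto-Gelfand series
\begin{equation}\label{2.3}
P_n(x;U)=\sum_{A}\frac{\prod_{i=1}^d(-x_i)_{r_i}\,\prod_{j=1}^d(-n_j)_{c_j}}{(-N)_{|A|}}
\prod_{i,j=1}^d\frac{(1-u_{i,j})^{a_{i,j}}}{a_{i,j}!}.
\end{equation}
Here $A=(a_{i,j})$ runs over the $d\times d$ matrices over $\Nset_0$ whose sum of entries $|A|$ is at most $N$, and $r_i$ and $c_j$ are the row and column sums of $A$. Transposing $A$ gives
\begin{equation}\label{2.4}
P_n(x;U)=P_x(n;U^t).
\end{equation}
The parameters for which these polynomials are orthogonal are organized in \cite{I1,I2} as follows.

\begin{Definition}\label{de2.1}
A quadruple $\kappa=(\nu,P,\Pt,U)$ belongs to $\fK_d$ if $\nu$ is real and nonzero, $P=\diag(p_0,\dots,p_d)$ and $\Pt=\diag(\pt_0,\dots,\pt_d)$ are real matrices with $p_0=\pt_0=1/\nu$, the real matrix $U$ satisfies \eqref{2.2}, and $\nu PU\Pt U^t=I_{d+1}$.
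\end{Definition}

For $\kappa\in\fK_d$, the polynomial \eqref{2.3} is denoted by $P_n(x;\kappa,N)$ in \cite{I2}. The next lemma is known \cite{Gr1,MT}, and we include its proof.

\begin{Lemma}\label{le2.2}
Let $U$ satisfy \eqref{2.2} and put $\ell_i=\sum_{j=0}^du_{i,j}z_j$. For $x\in V_N^d$,
\begin{equation}\label{2.5}
F(x,z):=\prod_{i=0}^d\ell_i^{x_i}=\sum_{n\in V_N^d}\binom{N}{n}P_n(x;U)\,z^n.
\end{equation}
\end{Lemma}

\begin{proof}
We have $\ell_0=z_0+\cdots+z_d$ and $\ell_i=\ell_0-\sum_{j=1}^d(1-u_{i,j})z_j$. Expanding $\ell_1^{x_1},\dots,\ell_d^{x_d}$ by the multinomial theorem, we get
$$F(x,z)=\sum_A\ \prod_{i=1}^d(-x_i)_{r_i}\prod_{i,j=1}^d\frac{(1-u_{i,j})^{a_{i,j}}}{a_{i,j}!}\cdot z_1^{c_1}\cdots z_d^{c_d}\,\ell_0^{N-|A|}.$$
The coefficient of $z^n$ in $z_1^{c_1}\cdots z_d^{c_d}\,\ell_0^{N-|A|}$ is
$$\frac{(N-|A|)!}{n_0!\prod_{j=1}^d(n_j-c_j)!}=\binom{N}{n}\frac{\prod_{j=1}^d(-n_j)_{c_j}}{(-N)_{|A|}},$$
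where both sides are zero if some $c_j>n_j$. This gives \eqref{2.3}.
\end{proof}

\subsection*{Notations}
For $\zeta\in\Rset^{d+1}$ we combine the operators \eqref{1.1} into
\begin{equation}\label{2.6}
G(\al,p,N;\zeta)=\sum_{i=0}^d\zeta_iG_i(\al)
=\sum_{i=0}^dx_i\sum_{k\neq i}\frac{\zeta_i-\zeta_k}{\al_i-\al_k}\,p_k\,(E_{x_k}E_{x_i}^{-1}-\Id),
\end{equation}
the second form being a consequence of \eqref{2.1}. As $\zeta$ varies, these operators generate the Gaudin algebra $\mathfrak{G}_{d+1}(\al,p,N)$. Replacing $\al,p,x$ by $\be,\pt,n$ defines the operators $\Gt(\be,\pt,N;\zeta)$, which act on the degree indices, and their algebra $\tilde{\mathfrak{G}}_{d+1}(\be,\pt,N)$. The eigenvalues will be
\begin{equation}\label{2.7}
\mu_n(\al,\be,p;\zeta)=-\sum_{k=1}^d\sum_{j=1}^d\frac{(\zeta_k-\zeta_0)\,p_kn_j\be_j}{1+\al_k\be_j}.
\end{equation}

\section{Action of the Gaudin operators on the generating function}\label{se3}

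\begin{Proposition}\label{pr3.1}
Let $\al,\be\in\Rset^{d+1}$, where $\al_0=\be_0=0$, the $\al_i$ are distinct, and $\al_i\be_j\neq-1$ for all $i,j$. Let $U$ have entries $u_{i,j}=1/(1+\al_i\be_j)$, and suppose that
\begin{equation}\label{3.1}
\be_j\sum_{k=0}^dp_ku_{k,j}=0\qquad\text{for }j=0,\dots,d.
\end{equation}
Then, for all $\zeta\in\Rset^{d+1}$ and $x,n\in V_N^d$,
\begin{equation}\label{3.2}
G(\al,p,N;\zeta)P_n(x;U)=\mu_n(\al,\be,p;\zeta)P_n(x;U).
\end{equation}
\end{Proposition}

\begin{proof}
Consider the weighted Euler operator
$$D=\sum_{j=0}^d\la_jz_j\frac{\partial}{\partial z_j},\qquad\text{where}\quad
\la_j=\be_j\sum_{k=0}^d(\zeta_0-\zeta_k)p_ku_{k,j}.$$
By \eqref{2.7} we have $Dz^n=\mu_n(\al,\be,p;\zeta)z^n$. The entries of $U$ satisfy
\begin{equation}\label{3.3}
\frac{u_{k,j}-u_{i,j}}{\al_i-\al_k}=\be_ju_{i,j}u_{k,j}\qquad\text{for }k\neq i.
\end{equation}
Hence, for every $i$,
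\begin{equation}\label{3.4}
\sum_{k\neq i}\frac{\zeta_i-\zeta_k}{\al_i-\al_k}\,p_k(\ell_k-\ell_i)
=\sum_{j=0}^du_{i,j}z_j\,\be_j\sum_{k=0}^d(\zeta_i-\zeta_k)p_ku_{k,j}=D\ell_i,
\end{equation}
because \eqref{3.1} allows us to replace $\zeta_i$ by $\zeta_0$ in the inner sum. The shift $E_{x_k}E_{x_i}^{-1}$ multiplies $F=\prod_{m}\ell_m^{x_m}$ by $\ell_k/\ell_i$. So \eqref{2.6}, \eqref{3.4} and the Leibniz rule give
\begin{equation}\label{3.5}
G(\al,p,N;\zeta)F=\sum_{i=0}^d\frac{x_iF}{\ell_i}\,D\ell_i=DF.
\end{equation}
By Lemma~\ref{le2.2}, equating the coefficients of $z^n$ yields \eqref{3.2}.
\end{proof}

\section{Diagonalization of the two Gaudin algebras}\label{se4}

We can now prove the theorem of \cite{I2}.

\begin{Theorem}\label{th4.1}
Let $\al_0=0,\al_1,\dots,\al_d$ be distinct real numbers, and let
\begin{equation}\label{4.1}
R(z)=p_0\prod_{k=1}^d(1+\al_kz)+\sum_{i=1}^dp_i\prod_{\substack{k=1\\k\neq i}}^d(1+\al_kz).
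\end{equation}
\begin{enumerate}[\rm(a)]
\item The roots $\be_1,\dots,\be_d$ of $R$ are real, distinct and nonzero, and $\al_i\be_j\neq-1$ for all $i,j$.
\item Put $\be_0=0$ and, for $0\leq i,j\leq d$,
\begin{equation}\label{4.2}
u_{i,j}=\frac{1}{1+\al_i\be_j},\qquad \pt_j=\frac{p_0}{\sum_{k=0}^dp_ku_{k,j}^2}.
\end{equation}
Then $\kappa=(1/p_0,P,\Pt,U)$ is a point of $\fK_d$.
\item For all $\zeta\in\Rset^{d+1}$ and $x,n\in V_N^d$,
\begin{subequations}\label{4.3}
\begin{align}
G(\al,p,N;\zeta)P_n(x;U)&=\mu_n(\al,\be,p;\zeta)P_n(x;U),\label{4.3a}\\
\Gt(\be,\pt,N;\zeta)P_n(x;U)&=\mu_x(\be,\al,\pt;\zeta)P_n(x;U).\label{4.3b}
\end{align}
\end{subequations}
\item The functions $x\mapsto P_n(x;U)$ form an eigenbasis for $\mathfrak{G}_{d+1}(\al,p,N)$ of the space of functions on $V_N^d$, and the functions $n\mapsto P_n(x;U)$ form one for $\tilde{\mathfrak{G}}_{d+1}(\be,\pt,N)$.
\end{enumerate}
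\end{Theorem}

\begin{proof}
(a) The function $f(t)=\sum_{k=0}^dp_k/(t-\al_k)$ runs from $+\infty$ to $-\infty$ on each of the $d$ open intervals between neighboring points $\al_k$. It therefore has $d$ distinct real zeros $t_1,\dots,t_d$, none of which is an $\al_k$, and in particular none is $0$. The numbers $\be_j=-1/t_j$ are distinct and nonzero, and $1+\al_k\be_j=(t_j-\al_k)/t_j\neq0$. Moreover,
$$\frac{R(\be_j)}{\prod_{k=1}^d(1+\al_k\be_j)}=\sum_{k=0}^d\frac{p_k}{1+\al_k\be_j}=t_jf(t_j)=0.$$
Since $R$ has degree $d$, these are all of its roots. The last formula, together with $\be_0=0$, also gives \eqref{3.1}.

(b) Condition \eqref{2.2} follows from $\al_0=\be_0=0$, and $\pt_0=p_0$ because the $p_k$ sum to $1$. Multiply the identity
$$(\be_j-\be_l)\,u_{k,j}u_{k,l}=\be_ju_{k,j}-\be_lu_{k,l}$$
by $p_k$ and sum over $k$. By \eqref{3.1} the right-hand side sums to zero, so $U^tPU$ is diagonal. By \eqref{4.2} it equals $p_0\Pt^{-1}$. Thus $p_0^{-1}\Pt U^t$ is the inverse of $PU$, and
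\begin{equation}\label{4.4}
PU\Pt U^t=p_0I_{d+1}.
\end{equation}

(c) Equation \eqref{4.3a} is Proposition~\ref{pr3.1}. The zeroth column of \eqref{4.4} reads
$$\sum_{j=0}^d\pt_ju_{i,j}=\delta_{i,0}.$$
So the positive numbers $\pt_j$ sum to $1$, and $\al_i\sum_j\pt_ju_{i,j}=0$ for every $i$. This is \eqref{3.1} with $(\al,\be,p,U)$ replaced by $(\be,\al,\pt,U^t)$. Applying Proposition~\ref{pr3.1} to these data and using \eqref{2.4}, we obtain \eqref{4.3b}.

(d) By \eqref{4.4} the matrix $U$ is invertible. Hence the substitution $z\mapsto Uz$, which sends $z^x$ to $F(x,z)$, is an invertible map on homogeneous polynomials of degree $N$. By \eqref{2.5} its matrix has entries $\binom{N}{n}P_n(x;U)$. Therefore both the rows and the columns of the square matrix $(P_n(x;U))$ form bases, and by (c) they consist of eigenfunctions.
\end{proof}

\begin{Remark}
The theorem can equally be read in the space $\Rset_N[x]$ of polynomials of degree at most $N$. By \eqref{2.3} the polynomial $P_n$ has degree at most $|n|$, and $\dim\Rset_N[x]$ is the number of points of $V_N^d$. So by (d) the $P_n$ form a basis of $\Rset_N[x]$, and restriction to $V_N^d$ is injective on this space. The operators \eqref{2.1} do not raise degrees, hence \eqref{4.3a} is an identity of polynomials in $x$. Likewise, \eqref{4.3b} is an identity of polynomials in $n$.

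Orthogonality was not needed above, but Griffiths' argument \cite{Gr1} recovers it at once. From $U^tPU=p_0\Pt^{-1}$ we get
$$\sum_{x\in V_N^d}W_{p,N}(x)F(x,z)F(x,w)=\bigl(z^tU^tPUw\bigr)^N=p_0^N\Bigl(\sum_{j=0}^d\frac{z_jw_j}{\pt_j}\Bigr)^N,$$
and the coefficient of $z^nw^m$ gives
$$\sum_{x\in V_N^d}W_{p,N}(x)P_n(x;U)P_m(x;U)=\frac{p_0^N}{W_{\pt,N}(n)}\,\delta_{n,m}.$$
\end{Remark}

\end{document}
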